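# A short proof that the Parikh functions of sparse context-free languages are piecewise quasi-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $L$ be a sparse context-free language on $t$ letters. By a theorem of D'Alessandro, Intrigila and Varricchio, one can compute finitely many hyperplanes such that the Parikh counting function of $L$ is a quasi-polynomial on each region that they cut out of $\mathbb N^t$. We derive this from Parikh's theorem and the boundedness of $L$ by one telescoping sum and one induction on dimension. The same lemma on which this induction rests also shows that the function is $\mathbb N$-rational. The hyperplanes are affine: an example shows that, contrary to the first version of the theorem, they cannot always pass through the origin.

## 1 Introduction

Fix an alphabet $A=\{a_1,\dots,a_t\}$. The *Parikh vector* $\psi(w)\in\mathbb N^t$ of a word $w$ records how many times each letter occurs in $w$. The *Parikh function* of a language $L\subseteq A^*$ is
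$$f_L(n)=\operatorname{Card}\{w\in L\mid \psi(w)=n\},\qquad n\in\mathbb N^t .$$
The language is *sparse* if the number of its words of length $s$ is bounded by a polynomial in $s$.

D'Alessandro, Intrigila and Varricchio [7, 8] described $f_L$ for every sparse context-free language $L$. One can compute a partition of $\mathbb N^t$ into finitely many polyhedral regions and, for each region, a quasi-polynomial that agrees with $f_L$ on it. Moreover, the generating series of $f_L$ is $\mathbb N$-rational. We give short proofs of both statements (Theorems 4 and 5).

The statement needs one comment. The preprint [7] asserts that, apart from finitely many points, the regions are cut out by hyperplanes through the origin. This is false already for $L=a_1a_2^*$ (Example 2). We prove the theorem in the form given in the journal version [8], where the regions are polyhedra and no point is excepted. We also prove two corrected forms of the conic assertion (Corollaries 2 and 3).

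The argument of [7] first removes ambiguity, using Eilenberg's Cross-Section Theorem and the theorem of Eilenberg and Schützenberger [9]. It then counts the solutions of linear Diophantine systems, a problem studied by Dahmen and Micchelli [6] and by Sturmfels [21]. Elementary treatments of this count either sum out one unknown at a time, subdividing the regions and handling integer parts at each step [7, 16], or use multivariate partial fractions [1, 16, 22]. Alternatively, one can appeal to Woods's theorem on Presburger counting functions [24], whose proof uses quantifier elimination, generating series of polyhedra and Sturmfels's theorem. Related results on sums over Presburger sets are in [4, 18].

None of these results is used here. We code each word by the number of times it uses each transition of a finite automaton. Then $f_L(n)$ counts the points of a semi-linear set $S$ in a fibre $Mx=n$ of a linear map. We cut every fibre into arithmetic progressions along a vector of the kernel of $M$. The sum of a polynomial over the fibre telescopes to a sum over the last points of the progressions minus a sum over their first points. These points lie on finitely many hyperplanes, so the dimension drops.

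The saving comes from never matching a first point with its last point. No limits of summation are computed or compared, and no integer parts appear. The set $S$ need not be convex, and its linear components may overlap. The proof of the main theorem consists of Lemmas 1–3, Theorem 1 and Corollary 1, assembled in Theorem 4.

Several ingredients have precedents. The observation that a first point lies near a defining hyperplane is the idea of Cooper's quantifier elimination [5] (see also [2]). Finite summation of polynomials is used in [7, 18], and in the proof of Ehrhart's theorem by Sam and Woods [19]. Linear dependences among columns also drive the partial fraction method [16, 22]. Cadilhac, Finkel and McKenzie [3] describe bounded languages by transition counts, and the argument with two loops in Lemma 3 is standard (*cf.* [23]). Our contribution is to combine these ideas so that one induction handles both the overlaps and the counting.

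## 2 On sums over the solutions of a Diophantine system

Polynomials and affine maps have rational coefficients. Subspaces and hyperplanes of $\mathbb Q^k$ are always affine. A *residue class modulo* $d\ge1$ is a set $r+d\mathbb Z^k$ with $r\in\mathbb Z^k$.

**Definition 1** *A* quasi-polynomial *is a map $\mathbb Z^t\to\mathbb Q$ which, for some $d$, is a polynomial on each residue class modulo $d$. Hyperplanes $\ell_1=0,\dots,\ell_m=0$ divide $\mathbb Z^t$, and hence $\mathbb N^t$, into* regions *according to the signs ($+$, $-$ or $0$) of the $\ell_i$. A map on $\mathbb N^t$ or $\mathbb Z^t$ is a* piecewise quasi-polynomial *if, for some finite family of hyperplanes, it agrees with a quasi-polynomial on each region. Following [7], we call it a* box spline *if the hyperplanes can be taken through the origin.*

**Definition 2** *A set $S\subseteq\mathbb Z^k$ is* elementary *if it is a finite Boolean combination of residue classes and half-spaces $\{\ell\ge0\}$, where each $\ell$ is affine with integer coefficients. A* modulus *of $S$ is a positive common multiple of the moduli in such a description. A function on $\mathbb Z^k$ is* elementary *if it is a finite sum $\sum_i q_i\mathbf 1_{T_i}$, where the $q_i$ are polynomials and the $\mathbf 1_{T_i}$ are indicator functions of elementary sets.*

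**Remark 1** An elementary function is a piecewise quasi-polynomial. Indeed, take all the hyperplanes in the descriptions of the $T_i$ and a common modulus. Once a region and a residue class are fixed, every $\mathbf 1_{T_i}$ is constant.

**Remark 2** If $S$ is elementary with modulus $d$ and $B:\mathbb Q^t\to\mathbb Q^k$ is affine, then $\{n\in\mathbb Z^t\mid B(n)\in S\}$ is elementary. Indeed, let $D\geq 1$ be a common denominator of the coefficients of $B$. The class of $n$ modulo $Dd$ determines whether $B(n)$ is integral and, if so, its class modulo $d$. An inequality $\ell\ge0$ becomes $D\,\ell(B(n))\ge0$.

**Lemma 1** *For every polynomial $p$ on $\mathbb Q^k$ and every vector $z\ne0$, there is a polynomial $P$ such that $P(x+z)-P(x)=p(x)$.*

*Proof.* Choose linear coordinates in which $z=(1,0,\dots,0)$. Write $p=\sum_j c_j\binom{x_1}{j}$, where the $c_j$ are polynomials in $x_2,\dots,x_k$, and take $P=\sum_j c_j\binom{x_1}{j+1}$. □

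For $S\subseteq\mathbb Z^k$ and $z\in\mathbb Z^k$, the set of *first points* of $S$ in the direction $z$ is
$$\partial_zS=\{x\in S\mid x-z\notin S\}.$$

**Lemma 2** *Let $S$ be an elementary set with modulus $d$, contained in a subspace $V$. Let $z\in d\mathbb Z^k$ be a nonzero vector parallel to $V$. Then $\partial_zS$ is a finite disjoint union of elementary sets, each contained in a subspace of dimension $\dim V-1$.*

*Proof.* The set $\partial_zS=S\setminus(S+z)$ is elementary. Let $x$ belong to it. Since $x$ and $x-z$ are congruent modulo $d$, some inequality $\ell\ge0$ in the description of $S$ holds at exactly one of them. The integer $c_\ell=\ell(x)-\ell(x-z)$, which does not depend on $x$, is then nonzero, and $|\ell(x)|\le|c_\ell|$.

Hence $\partial_zS$ is covered by the finitely many hyperplanes $\ell=j$ with $c_\ell\neq0$, $j\in\mathbb Z$ and $|j|\le|c_\ell|$. None of them is parallel to $z$, so each meets $V$ in dimension $\dim V-1$. List these hyperplanes and assign each point of $\partial_zS$ to the first one that contains it. □

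**Theorem 1** *Let $M$ be a $t\times k$ matrix over $\mathbb N$ with no zero column, let $S\subseteq\mathbb N^k$ be elementary, and let $p$ be a polynomial. Then the set $M(S)$ and the function*
$$n\longmapsto\sum_{x\in S,\ Mx=n}p(x)\qquad(n\in\mathbb Z^t)$$
*are elementary. Both can be computed from $M$, $S$ and $p$.*

*Proof.* Since $M$ has no zero column, the fibres $\{x\in S\mid Mx=n\}$ are finite. We argue by induction on the dimension of a given subspace $V\supseteq S$. Initially $V=\mathbb Q^k$.

Suppose first that $M$ is injective on $V$, as it is when $\dim V=0$. Choose an affine map $B$ with $B(Mx)=x$ for all $x\in V$. The only possible point of the fibre over $n$ is $B(n)$. Thus
$$M(S)=\{n\in\mathbb Z^t\mid B(n)\in S,\ MB(n)=n\},$$
which is elementary by Remark 2, and the sum equals $p(B(n))\,\mathbf 1_{M(S)}(n)$.

Otherwise there is a nonzero vector $z$, parallel to $V$, with $Mz=0$. Scale it so that $z\in d\mathbb Z^k$, where $d$ is a modulus of $S$, and take $P$ from Lemma 1. Each fibre splits into maximal progressions $x,x+z,\dots,x+jz$. Their first points are the points of the fibre in $\partial_zS$, and their last points are those in $\partial_{-z}S$. The sum of $p$ over one progression is $P(x+jz+z)-P(x)$. Therefore $M(S)=M(\partial_zS)$ and
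$$\sum_{\substack{x\in S\\ Mx=n}}p(x)\;=\sum_{\substack{x\in\partial_{-z}S\\ Mx=n}}P(x+z)\;-\sum_{\substack{x\in\partial_{z}S\\ Mx=n}}P(x).\tag{1}$$
Split $\partial_zS$ and $\partial_{-z}S$ by Lemma 2. The inductive hypothesis applies to every piece, and both claims follow.

Each step uses only linear algebra over $\mathbb Q$ and explicit operations on polynomials and on descriptions of sets. The recursion is therefore an algorithm. □

**Example 1** Let us count the solutions in $S=\mathbb N^3$ of $x_1+2x_3=n_1$, $x_2+x_3=n_2$. Take $p=1$, $z=(-2,-1,1)$ and $P=x_3$. The first points have $x_3=0$ and contribute nothing to (1). The last points form three pieces: $x_1=0$; $x_1=1$; and $x_2=0$, $x_1\ge2$. On each piece the system determines $x$, and the contribution is $x_3+1$. For $n\in\mathbb N^2$ the three pieces give, respectively,
$$\begin{cases} n_1/2+1 & \text{if } n_1 \text{ is even and } n_1\le 2n_2,\\ (n_1+1)/2 & \text{if } n_1 \text{ is odd and } n_1\le 2n_2+1,\\ n_2+1 & \text{if } n_1\ge 2n_2+2.\end{cases}$$

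## 3 Preliminaries on languages

Context-free languages are given by grammars. They are effectively closed under inverse morphisms and under intersection with regular languages [12]. We need two more classical facts, both of which are also used in [7].

### 3.1 Semi-linear sets

A subset of $\mathbb N^k$ is *linear* if it has the form $b+\mathbb Nz_1+\dots+\mathbb Nz_j$, where $j\ge0$, $b\in\mathbb N^k$ and $z_i\in\mathbb N^k\setminus\{0\}$. A finite union of linear sets is *semi-linear*.

**Theorem 2** (Parikh [17]) *The Parikh vectors of the words of a context-free language form a semi-linear set, which can be computed from a grammar.*

The following known fact (*cf.* [11]) is contained in Theorem 1.

**Corollary 1** *Every semi-linear set is effectively elementary.*

*Proof.* A linear set is a point or a translate of $Z(\mathbb N^j)$, where $Z$ is the matrix with columns $z_1,\dots,z_j$. It is elementary by Theorem 1, and a finite union of elementary sets is elementary by definition. □

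### 3.2 Sparse and bounded languages

A language is *bounded* if it is contained in $u_1^*\cdots u_m^*$ for some nonempty words $u_1,\dots,u_m$.

**Theorem 3** *A context-free language is sparse if and only if it is bounded* [15]. *In that case, suitable words $u_1,\dots,u_m$ can be computed from a grammar* [10].

## 4 On the Parikh function of a sparse context-free language

Let $L$ be sparse and context-free, and let $R=u_1^*\cdots u_m^*\supseteq L$ be given by Theorem 3. Fix a complete deterministic finite automaton accepting $R$, with set of transitions $E=\{e_1,\dots,e_k\}$. For $w\in R$, let $\nu(w)\in\mathbb N^k$ record how many times each transition occurs in the accepting path of $w$. Then
$$\psi(w)=M\nu(w),\tag{2}$$
where the $i$-th column of $M$ is the Parikh vector of the letter labelling $e_i$. In particular, $M$ has no zero column.

**Lemma 3** *The map $\nu$ is injective on $R$.*

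*Proof.* Suppose that two distinct accepting paths have the same transition counts. They have equal length, so they can be written $\rho e\sigma$ and $\rho e'\sigma'$, where $e\neq e'$ are transitions leaving the same state $q$. Since the counts agree, $e'$ occurs in $\sigma$. The part of $e\sigma$ before this occurrence is a loop at $q$ beginning with $e$. Symmetrically, there is a loop at $q$ beginning with $e'$.

By determinism, the labels $\alpha,\beta$ of these loops begin with different letters, so $\alpha\beta\ne\beta\alpha$. Let $g$ and $h$ be the labels of $\rho$ and $e\sigma$. For every $N$, the subset $g\{\alpha\beta,\beta\alpha\}^Nh$ of $R$ consists of $2^N$ words of length $|gh|+N|\alpha\beta|$. This is impossible, because $R$ has at most $(s+1)^m$ words of length $s$. □

We can now prove the main theorem.

**Theorem 4** *The Parikh function of a sparse context-free language $L$ is a piecewise quasi-polynomial on $\mathbb N^t$. The hyperplanes and the quasi-polynomials can be computed from a grammar for $L$.*

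*Proof.* Let $\eta:E^*\to A^*$ be the morphism sending each transition to its label, and let $W\subseteq E^*$ be the regular language of accepting paths. The set $S=\nu(L)$ is the set of Parikh vectors of the context-free language $\eta^{-1}(L)\cap W$. It is therefore elementary, by Theorem 2 and Corollary 1. By Lemma 3 and Eq. (2),
$$f_L(n)=\operatorname{Card}\{x\in S\mid Mx=n\}.\tag{3}$$
Apply Theorem 1 with $p=1$, and then Remark 1. Every step is effective. □

The rest of this section compares Theorem 4 with the formulation in [7, Theorem 8].

**Example 2** Let $t=2$ and $L=a_1a_2^*$. Then $f_L(n_1,n_2)$ is $1$ if $n_1=1$, and $0$ otherwise. Suppose that $f_L$ agrees with a box spline outside a finite set. For $C$ large, all points with $n_1\ge1$ and $n_2\ge Cn_1$ avoid that set and lie in a single region. So, for some $d$, one polynomial $q$ agrees with $f_L$ at all these points in the class $(1,0)+d\mathbb Z^2$. For each $i\ge1$, the polynomial $q(1+di,\cdot)$ has infinitely many zeros, and hence $q=0$. But $q(1,dj)=1$ for large $j$, a contradiction.

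The error is in the proof of [7, Corollary 1], where the set $\mathbb N^t\setminus(a_0+\mathbb N^t)$ is taken to be finite. It is infinite whenever $t\ge2$ and $a_0\ne0$. The assertion becomes true when exceptional points are replaced by exceptional hyperplanes. For $t=1$ the two notions coincide.

**Corollary 2** *One can compute a box spline $F$ and a finite union $X$ of hyperplanes, none through the origin, such that $f_L=F$ on $\mathbb N^t\setminus X$.*

*Proof.* Write the hyperplanes of Theorem 4 as $\lambda_i+c_i=0$, where $\lambda_i$ is a linear form with integer coefficients and $c_i\in\mathbb Z$. Let $X$ be the union of the hyperplanes $\lambda_i=j$ with $j\in\mathbb Z$ and $0<|j|\le|c_i|$. On $\mathbb N^t\setminus X$, the sign of $\lambda_i$ determines the sign of $\lambda_i+c_i$. So each region of the hyperplanes $\lambda_i=0$, with $X$ removed, lies in one region of Theorem 4. Give it the quasi-polynomial of that region. □

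## 5 On the rationality of the Parikh function

A linear set $b+\mathbb Nz_1+\dots+\mathbb Nz_j$ is *simple* if each of its points has only one expression $b+m_1z_1+\dots+m_jz_j$ with $m_i\in\mathbb N$. With Corollary 1, the next lemma gives the decomposition theorem of Eilenberg and Schützenberger [9] and Ito [13] in $\mathbb N^k$. Like Kracht [14], we start from inequalities and congruences.

We use one fact of linear programming [20]. A polyhedron $Q\subseteq\mathbb Q^k$ is either bounded or satisfies $Q+z\subseteq Q$ for some rational $z\neq0$, and one can compute a bound or such a vector.

**Lemma 4** *Every elementary set $S\subseteq\mathbb N^k$ is effectively a finite disjoint union of simple sets.*

*Proof.* We again argue by induction on the dimension of a subspace $V\supseteq S$. Split $S$ according to the residue class modulo a modulus $d$ and to the truth values of its defining inequalities. On $\mathbb Z^k$ the negation of $\ell\ge0$ is $-\ell-1\ge0$. We may thus assume that $S=Q\cap(r+d\mathbb Z^k)$, where $Q\subseteq V$ is a polyhedron in the non-negative orthant.

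If $Q$ is bounded, then $S$ is a finite union of points. Otherwise, take $z\ne0$ with $Q+z\subseteq Q$, and multiply it by a positive integer so that $z\in d\mathbb Z^k$. Then $z$ is non-negative and parallel to $V$, and $S+z\subseteq S$. Subtracting $z$ repeatedly from a point of $S$, we eventually leave $S$ and never return. Hence $S=\partial_zS+\mathbb Nz$, and every point of $S$ has only one such expression. By Lemma 2 and induction, $\partial_zS$ is a finite disjoint union of simple sets $T$. The sets $T+\mathbb Nz$ are simple and partition $S$. □

Write $\xi^n=\xi_1^{n_1}\cdots\xi_t^{n_t}$, where the variables commute. A series is *$\mathbb N$-rational* if it is obtained from polynomials over $\mathbb N$ by sums, products and stars $s^*=\sum_{i\ge0}s^i$ of series without constant term.

**Theorem 5** *If $L$ is sparse and context-free, then the series $\sum_n f_L(n)\,\xi^n$ is effectively $\mathbb N$-rational.*

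*Proof.* By Eq. (3), the series equals $\sum_{x\in S}\xi^{Mx}$. Partition $S$ by Lemma 4. A simple set $b+\mathbb Nz_1+\dots+\mathbb Nz_j$ contributes
$$\xi^{Mb}\,(\xi^{Mz_1})^*\cdots(\xi^{Mz_j})^*,\tag{4}$$
and the vectors $Mz_i$ are nonzero. □

**Remark 3** The proof of Theorem 4 gives $f_L=\sum_i q_i\mathbf 1_{T_i}$. Partition $\mathbb N^t$ according to membership in the sets $T_i$. The parts are semi-linear by Lemma 4, and $f_L$ is a polynomial on each of them. This is the second main statement of [8].

## Appendix to Section 2: systems without constant terms

This appendix is not needed for any result above. For a system $Mx=n$ on the whole of $\mathbb N^k$, the hyperplanes can be taken through the origin [7, Theorem 1]. Telescoping also gives this refinement, if each progression is indexed by the points where its line enters and leaves the orthant.

**Theorem 6** *Let $M$ be a $t\times k$ matrix over $\mathbb N$ with no zero column. Then $n\mapsto\operatorname{Card}\{x\in\mathbb N^k\mid Mx=n\}$ is effectively a box spline on $\mathbb Z^t$.*

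*Proof.* Sums and differences of box splines are box splines: take the union of the families of hyperplanes and a common modulus. Write $x>0$ when all coordinates of $x$ are positive. After grouping the solutions by their sets of zero coordinates, it suffices to show that
$$G(n)=\sum_{x\in r+\mathbb Z^k,\ x>0,\ Mx=n}p(x)\tag{5}$$
is a box spline for every $r\in\mathbb Q^k$ and every polynomial $p$. We argue by induction on $k$.

If $M$ is injective, as it is when $k=0$, let $B$ be a linear left inverse. Then $G(n)=p(Bn)$ if $MBn=n$, $Bn>0$ and $Bn\in r+\mathbb Z^k$, and $G(n)=0$ otherwise. The first two conditions are homogeneous, and the third depends only on a residue class of $n$.

Otherwise, take a nonzero $z\in\mathbb Z^k$ with $Mz=0$, and take $P$ from Lemma 1. The vector $z$ has entries of both signs. Consider any progression $C=x+\mathbb Zz\subseteq r+\mathbb Z^k$ whose line meets the open orthant. In the direction $z$, this line enters the orthant at a point $y$ and leaves it at a later point $y'$. Let $y+\theta z$, with $0<\theta\le1$, be the first point of $C$ after $y$. Let $y'+\theta'z$, with $0\le\theta'<1$, be the first point of $C$ at or after $y'$. The sum of $p$ over the positive points of $C$ is
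$$P(y'+\theta'z)-P(y+\theta z).\tag{6}$$
This holds also when $C$ has no positive point, for then the two arguments coincide.

The zero coordinates of $y$ form a nonempty subset $I$ of $\{i\mid z_i>0\}$. Since $\theta z_i\in r_i+\mathbb Z$ for $i\in I$, only finitely many pairs $(I,\theta)$ occur. For a fixed pair, $C\mapsto y$ is a bijection onto
$$\{y\in(r-\theta z)+\mathbb Z^k\mid y_i=0\text{ for }i\in I,\ \ y_i>0\text{ for }i\notin I\},$$
with inverse $y\mapsto y+\theta z+\mathbb Zz$. Moreover, $M$ takes the value $My$ on all of $C$. After deleting the coordinates in $I$, the sum of $P(y+\theta z)$ over the points $y$ of this set with $My=n$ has the form (5) in fewer variables. It is a box spline by induction. The first terms of (6) are treated in the same way, with $\{i\mid z_i<0\}$ in place of $\{i\mid z_i>0\}$. Hence $G$ is a box spline, and each step is effective. □

**Corollary 3** *If $L$ is sparse and context-free, one can compute finitely many box splines $F_i$ on $\mathbb Z^t$ and vectors $c_i\in\mathbb N^t$ such that $f_L(n)=\sum_iF_i(n-c_i)$ for all $n\in\mathbb N^t$.*

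*Proof.* The coefficient of $\xi^n$ in (4) is the number of solutions in $\mathbb N^j$ of $m_1Mz_1+\dots+m_jMz_j=n-Mb$. Apply Theorem 6 to each such system. □
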